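\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theor}{Theorem}[section]
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[2]{\medskip\noindent$\bullet$~\textsc{Step #1.} \textit{#2}}
\newcommand{\property}[1]{\medskip\noindent$\bullet$~\textsl{#1}}

\begin{document}

\title{\bf Sharp conditions for the continuity of viscosity solutions\\ of the pressure equation of fast diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the viscosity solution of $\partial_tu=u\Delta u-\gamma|\nabla u|^2$ in $\RN$, $\gamma\ge0$, is continuous. This question goes back to Bertsch, Dal Passo and Ughi (1990). We prove that every bounded, continuous, nonnegative datum gives a continuous solution if and only if $N=1$, or $\gamma>N/2$, or $(N,\gamma)=(2,1)$. Smooth data obey a different threshold: for $\gamma\ge1$ they all give continuous solutions if and only if $\gamma\ge\max\{\sqrt{2N}-1,(N-1)/2\}$. Below this value an explicit rational datum produces a jump in time. Between this value and $N/2$ we find the optimal H\"older class of data for continuity.
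\end{abstract}

\section{Introduction}

This paper deals with the continuity of nonnegative solutions of the degenerate parabolic equation
\begin{equation}\label{eq}
\partial_tu=\cN(u):=u\Delta u-\gamma|\nabla u|^2\qquad\text{in }\RN\times(0,\infty),
\end{equation}
where $\gamma\ge0$ and $N\ge1$. The initial datum $u(\cdot,0)=u_0$ is always assumed to be bounded, continuous and nonnegative.

For $\gamma<0$, \eqref{eq} is the pressure form of the porous medium equation, whose solutions are continuous by a theorem of Caffarelli and Friedman \cite{CF}. For $\gamma>0$ the density $v=u^{-\gamma}$ solves
\begin{equation}\label{fde}
\partial_tv=\operatorname{div}(v^{m-1}\nabla v),\qquad m=1-1/\gamma .
\end{equation}
Thus $\gamma>1$ is fast diffusion, $\gamma=1$ is logarithmic diffusion, and $0<\gamma<1$ is ultra-fast diffusion. The zeros of $u$ are the points where the density is infinite. Weak solutions of \eqref{eq} are not unique \cite{BDU2}. A canonical one, the \textsl{viscosity solution}, is obtained by raising the datum to $u_0+\eps$ and letting $\eps\to0$.

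\medskip\noindent{\sc The continuity problem.} Bertsch, Dal Passo and Ughi \cite{BDU1} discovered that this solution need not be continuous. Their counterexamples concern $N\ge2$ and $0\le\gamma<1$, while continuity holds if $N=1$ or $\gamma>N/2$. This leaves the range $1\le\gamma\le N/2$, that is, $0\le m\le(N-2)/N$. It consists of logarithmic diffusion and the whole critical and subcritical range of fast diffusion, including the Yamabe flow. To our knowledge the problem has remained open there.

Several works give partial information. Bernstein estimates, see Lu and Qian \cite{LQ} and their references, propagate a Lipschitz bound on a power of $u$ under conditions such as $\gamma\ge\sqrt{2N}-1$ or $\gamma\ge\sqrt{N-1}$. When $\gamma<N/2$ they require data that vanish faster than quadratically.\footnote{The parameter ranges attributed to \cite{BDU1} and \cite{LQ} are quoted from memory. No proof depends on them, since the known cases are proved again in Section \ref{sec.cont}.} The theory of Chasseigne and V\'azquez \cite{CV} covers $\gamma>\max\{N/2,1\}$. For $\gamma<N/2$, zeros of the pressure can disappear after a waiting time, see \cite{BU} and the discussion of delayed regularity in \cite{V}. Singularities of \eqref{fde} that persist for all times are studied in \cite{VW,HK}. The recent optimal regularity theory of \cite{JTXZ} treats an ultra-fast range, for data without interior zeros.

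We settle the problem for continuous data for all $N$ and $\gamma$. We also settle it for smooth data when $\gamma\ge1$. In that case the answer depends on what happens at the instant when a zero disappears, and the threshold is no longer $N/2$.

\section{The viscosity solution and the main results}

For $0<\eps\le1$ let $u_\eps$ be the bounded positive classical solution of \eqref{eq} with datum $u_0+\eps$. These functions decrease as $\eps\searrow0$, and the viscosity solution is defined at every point by
\[
u(x,t)=\lim_{\eps\searrow0}u_\eps(x,t).
\]
We call it \textsl{continuous} if it is continuous in $\RN\times[0,\infty)$.

\begin{theor}\label{thA}
Let $N\ge1$ and $\gamma\ge0$. The viscosity solution is continuous for every datum if and only if
\[
N=1,\qquad\text{or}\qquad\gamma>N/2,\qquad\text{or}\qquad(N,\gamma)=(2,1).
\]
In all other cases there is a datum for which $u(\cdot,t)$ is discontinuous at the origin for every $t\ge1$.
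\end{theor}

The results for smooth data involve the numbers
\[
\gamma_*=\max\Big\{\sqrt{2N}-1,\ \frac{N-1}2\Big\},\qquad\lambda_k=2k-4\gamma .
\]
Note that $1<\gamma_*<N/2$ when $N\ge3$. Given an integer $k\le N$, we write $x=(x',x'')\in\R^k\times\R^{N-k}$ and consider the data
\begin{equation}\label{datum}
u_0(x)=\frac{|x'|^2+K|x|^s}{1+|x|^s},\qquad s>2,\quad K\ge1 .
\end{equation}
They vanish only at the origin, and they are real analytic for $s=4$. We say that $u$ \textsl{jumps at time} $T$ if
\[
u(0,t)=0\quad\text{for }0\le t<T,\qquad\inf_{|x|<1}u(x,T)>0 .
\]

\begin{theor}\label{thB}
Let $N\ge3$ and $1\le\gamma<\gamma_*$. Take $k=N$ if $\gamma<\sqrt{2N}-1$, and $k=\lfloor2\gamma\rfloor+1$ otherwise. If $s=4$ and $K$ is large, the solution with datum \eqref{datum} jumps at time $1/\lambda_k$.
\end{theor}

For $\gamma\ge\sqrt{2N}-1$ let $\kappa=\gamma+1-\sqrt{(\gamma+1)^2-2N}$ be the smaller root of
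\begin{equation}\label{q}
q(z)=z^2-2(\gamma+1)z+2N .
\end{equation}
We write $C^s$ for $C^{j,s-j}_{\rm loc}(\RN)$, where $j$ is the integer with $j<s\le j+1$.

\begin{theor}\label{thC}
Let $N\ge3$ and $\gamma_*\le\gamma\le N/2$.

\noindent{\rm(a)} If $u_0\in C^\kappa$, the viscosity solution is continuous.

\noindent{\rm(b)} If $\gamma<N/2$, this class is optimal. More precisely, $\kappa>2$, and for every $s\in(2,\kappa)$ the datum \eqref{datum} with $k=N$ and $K$ large belongs to $C^s$ and produces a jump at time $1/\lambda_N$.
\end{theor}

Since $\gamma_*\le1$ for $N\le2$, the three theorems together give the following statement.

\begin{cor}
Let $N\ge1$ and $\gamma\ge1$. All bounded nonnegative $C^\infty$ data give continuous viscosity solutions if and only if $\gamma\ge\gamma_*$. The same holds for real analytic data.
\end{cor}

\noindent\textbf{Remarks.} (i) The new part of Theorem \ref{thA} is the range $1\le\gamma\le N/2$. The critical value $\gamma=N/2$ falls on the side of continuity for $N=2$, and on the other side for $N\ge3$.

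\noindent(ii) In terms of \eqref{fde}, a jump means that the density is infinite at the origin for all $t<T$ and is already bounded near the origin at $t=T$.

\noindent(iii) The two numbers in $\gamma_*$ come from different mechanisms. The first, which prevails for $N\le5$, is due to nondegenerate zeros. In logarithmic variables such a zero is invaded by a front of KPP type, and $\gamma<\sqrt{2N}-1$ says that the linear spreading speed exceeds the speed of parabolic scaling. The second, which prevails for $N\ge6$, is due to zeros with a degenerate Hessian.

\medskip\noindent{\sc Plan of the paper.} Section \ref{sec.approx} collects the properties of $u_\eps$, and Section \ref{sec.wait} bounds the lifetime of a zero from below. Theorem \ref{thA} is proved in Section \ref{sec.cont} with Green functions. Section \ref{sec.jump} constructs the subsolutions behind Theorems \ref{thB} and \ref{thC}(b). Theorem \ref{thC}(a) is proved in Section \ref{sec.smooth}.

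\section{Properties of the approximate solutions}\label{sec.approx}

Set
\[
\phi(z)=\int_1^zr^{-\gamma}\dd r,\qquad\psi(z)=\int_1^zr^{-\gamma-1}\dd r,\qquad M=1+\sup u_0 .
\]
Then $\psi(0+)=-\infty$, while $\phi(0+)$ is finite exactly when $\gamma<1$. For positive solutions, \eqref{eq} is equivalent to
\begin{equation}\label{div}
\partial_t\psi(u)=\Delta\phi(u).
\end{equation}
We will often use the identities
\begin{gather}
\cN(f+g)=\cN(f)+\cN(g)+\cB(f,g),\qquad\cB(f,g):=f\Delta g+g\Delta f-2\gamma\nabla f\cdot\nabla g,\label{sum}\\
\cN(f)/f^2=\Delta\log f-(\gamma-1)|\nabla\log f|^2\qquad(f>0).\label{log}
\end{gather}

\property{Existence and order.} Equation \eqref{div} is uniformly parabolic for values in $[\eps,M]$, so the classical theory \cite{LSU} applies. The solution $u_\eps$ exists, is unique, and satisfies $\eps\le u_\eps\le M$. It is continuous up to $t=0$, and smooth with bounded derivatives for $t\ge t_0>0$. Ordered data give ordered solutions.

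\property{Scaling and time monotonicity.} The equation is invariant under $u\mapsto Au(Bx,AB^2t)$. Comparing $u_\eps$ with $Au_\eps(x,At)$ for $A>1$, as in \cite{BC}, we find that
\begin{equation}\label{mono}
t\,u_\eps(x,t)\ \text{ and }\ t\,u(x,t)\ \text{ are nondecreasing in }t .
\end{equation}

\property{Points of continuity.} As a decreasing limit of continuous functions, $u$ is upper semicontinuous. Hence it is continuous at each of its zeros. If $u\ge c>0$ near a point with $t>0$, the interior H\"older estimates of \cite{LSU} hold there uniformly in $\eps$, and $u$ is continuous near that point.

\property{Comparison.} Let $\mathcal C=\overline B\times[t_1,t_2]$, where $B$ is a ball and $t_1\ge0$. By a \textsl{supersolution} we mean a function $\overline u\in C^{2,1}(\mathcal C)$ such that $\partial_t\overline u\ge\cN(\overline u)$ wherever $\overline u<M$. By a \textsl{subsolution} we mean a continuous $\underline u\ge0$ which, near every point of $\mathcal C$ where it is positive, is the maximum of finitely many $C^{2,1}$ functions satisfying $\partial_tf\le\cN(f)$.

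\begin{lemma}\label{comp}
If $u\le\overline u$ on the parabolic boundary of $\mathcal C$, then $u\le\overline u$ in $\mathcal C$. If $u\ge\underline u$ on the parabolic boundary, then $u\ge\underline u$ in $\mathcal C$.
\end{lemma}

\begin{proof}
Let $\delta>0$ and $\Lambda>\max|\Delta\overline u|$. By monotonicity and compactness, $u_\eps<\overline u+\delta$ on the parabolic boundary for small $\eps$. At a first contact point of $u_\eps$ with $\overline u+\delta e^{\Lambda t}$ we would have $\overline u<M$ and
\[
\partial_t\overline u+\Lambda\delta e^{\Lambda t}\le\partial_tu_\eps=\cN(u_\eps)\le\cN(\overline u)+\delta e^{\Lambda t}\Delta\overline u ,
\]
which is impossible. Let $\eps\to0$ and then $\delta\to0$.

For the second claim, fix $\eps$ and argue in the same way with $\underline u-\delta e^{\Lambda t}$. Contact can only occur in the compact set $\{\underline u\ge\eps\}$. This set is covered by finitely many smooth pieces, and we take $\Lambda$ larger than their Laplacians.
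\end{proof}

\property{Persistence of positivity.} Let $\zeta=(1-|x-x_0|^2/\rho^2)^2$ in $B_\rho(x_0)$. Then $\cN(\zeta)\ge-C\rho^{-2}\zeta$ with $C=C(N,\gamma)$. By Lemma \ref{comp},
\begin{equation}\label{pos}
u_0\ge a\ \text{ in }B_\rho(x_0)\quad\Longrightarrow\quad u\ge a\,e^{-Cat/\rho^2}\zeta\ \text{ in }B_\rho(x_0)\times[0,\infty).
\end{equation}
Together with upper semicontinuity, this shows that $u$ is continuous at $t=0$. It also shows that $u$ is continuous at $(x_0,t)$ whenever $u_0(x_0)>0$.

\section{Quadratic solutions and waiting times}\label{sec.wait}

In this section $\gamma\ge1$. Equation \eqref{eq} preserves quadratic forms; for such polynomial solutions see \cite{K}. Let $Q$ be a nonnegative quadratic form. After a rotation, $Q=\sum a_ix_i^2$ with $a_i\ge0$. The form $Q^t=\sum a_i(t)x_i^2$ solves \eqref{eq} if
\begin{equation}\label{ode}
a_i'=a_i\Big(2\sum\nolimits_ja_j-4\gamma a_i\Big).
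\end{equation}
With $E(z)=\prod_j(1+4\gamma a_jz)^{1/(2\gamma)}$, differentiation shows that the solution with $a_i(0)=a_i$ is
\[
a_i(t)=\frac{a_iE(z)}{1+4\gamma a_iz},\qquad t=\int_0^z\frac{\dd r}{E(r)} .
\]
Its life span is therefore
\begin{equation}\label{T}
T(Q)=\int_0^\infty\det\big(I+2\gamma z\,D^2Q\big)^{-1/(2\gamma)}\dd z .
\end{equation}
This is finite exactly when $Q$ has rank greater than $2\gamma$. In particular $T(|x'|^2)=1/\lambda_k$ for $k>2\gamma$.

Suppose that $Q$ is positive definite and $\gamma<N/2$, and put $\tau=T(Q)-t$. As $z\to\infty$ we have $E=cz^{N/(2\gamma)}(1+O(1/z))$, hence $\tau=\frac{2\gamma}{N-2\gamma}\frac zE(1+O(1/z))$. Consequently
\begin{equation}\label{asym}
\Big|a_i(t)-\frac1{\lambda_N\tau}\Big|\le C\tau^{\theta-1}\quad\text{for }0\le t<T(Q),\qquad\theta=\min\Big\{1,\frac{2\gamma}{N-2\gamma}\Big\}.
\end{equation}

\begin{lemma}\label{wait}
Let $N\ge3$ and $\gamma\ge1$. If $u_0\le Q+o(|x|^2)$ as $x\to0$, then $u(0,t)=0$ for all $t<T(Q)$.
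\end{lemma}

\begin{proof}
Fix $t_1<T(Q)$. Add $\delta>0$ to the right-hand side of \eqref{ode} and to its initial values. For small $\delta$, continuous dependence gives positive forms $\widetilde Q^t$ on $[0,t_1]$ with
\[
\widetilde Q^0=Q+\delta|x|^2,\qquad\partial_t\widetilde Q=\cN(\widetilde Q)+\delta|x|^2 .
\]
In $\overline B_1\times[0,t_1]$ consider the smooth function
\[
\overline u=\widetilde Q+H,\qquad H=Me^{1-D},\qquad D=e^{-y(t)}|x|^{-N},
\]
with $y>0$ to be chosen and $H(0,t)=0$. Where $\overline u<M$ we have $D>1$. Since $\Delta D=2ND/|x|^2>0$ and $\gamma\ge1$, \eqref{log} gives $\cN(H)\le0$. Moreover
\[
|\nabla H|=NDH/|x|,\qquad\Delta H\le N^2D^2H/|x|^2 .
\]
So $\cB(\widetilde Q,H)\le C_1D^2H$ for $D\ge1$, with $C_1$ independent of $y$. Take $y=y_0e^{C_1t}$, so that $\partial_tH=C_1yDH$. By \eqref{sum}, $\overline u$ is a supersolution if
\[
C_1D^2H\le C_1yDH+\delta|x|^2 .
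\]
This is clear where $D\le y$. Where $D>y$ we have $|x|^2\ge(e^{-D}/D)^{2/N}$, hence
\[
C_1D^2H/|x|^2\le CD^{2+2/N}e^{-(1-2/N)D}\le\delta
\]
if $y_0$ is large.

For large $y_0$ we also have $u_0\le\widetilde Q^0$ in $\{|x|^N\le e^{-y_0}\}$. On the rest of the parabolic boundary $D\le1$, so $H\ge M$. Lemma \ref{comp} gives $u(0,t)\le\overline u(0,t)=0$ for $t\le t_1$.
\end{proof}

\section{Continuous data. Proof of Theorem \ref{thA}}\label{sec.cont}

In the first two subsections we integrate \eqref{div} in time, invert the Laplacian, and turn the resulting bound into a pointwise one by means of \eqref{mono}. This technique is taken from Bonforte, Segatti and V\'azquez \cite[Section 4]{BSV}.

\subsection{Discontinuous solutions}\label{sub.disc}

Assume that $N\ge2$ and $\gamma<1$, or that $N\ge3$ and $1\le\gamma\le N/2$.

\step{1}{The datum.} By \eqref{pos} there is $c_0\in(0,1)$ such that $u\ge c_0$ on $\partial B_1\times[0,1]$ whenever $u_0=1$ for $|x|\ge1/2$. Let $G$ be the Green function of $B_1$, and put
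\[
x_j=2^{-j-2}e_1,\qquad U=\mu\sum_{j\ge1}2^{-jN}G(\cdot,x_j),\qquad\mu>0 .
\]
Since $G(x,y)\le C|x-y|^{1-N}$, the function $U$ is harmonic away from $0$ and the points $x_j$. For the same reason $U\le C\mu$ on the segment $\Sigma=\{-re_1:0<r<1\}$.

Define $h$ by $\phi(h)=\phi(c_0)-U$, with $h=0$ where the right-hand side is at most $\phi(0+)$. Then $h$ is continuous in $\overline B_1\setminus\{0\}$, $0\le h\le c_0$, and $h=c_0$ on $\partial B_1$. Fix $\mu$ so small that $h\ge c_0/2$ on $\Sigma$.

Next let $g=\min\{1,(|x|/r)^{1/N}\}$. The Green potential of the radial function $|\psi(g)|$ is largest at the origin. Its value $\eta$ there tends to $0$ as $r\to0$, because $\gamma/N<2$. Fix $r$ with
\[
\phi(c_0/2)-2\eta\ge\phi(c_0/4).
\]
The function $\min\{h,g\}$ extends continuously by $0$ at the origin. Choose a datum $u_0$ that equals $\min\{h,g\}$ in $B_{1/4}$, is at least $\min\{h,g\}$ in $B_1$, and equals $1$ for $|x|\ge1/2$.

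\step{2}{The zeros near $x_j$ persist.} If $\gamma=1$, then $u_0$ vanishes at $x_j$ faster than any power. If $\gamma>1$, then near $x_j$
\[
u_0\le C_j|x-x_j|^{(N-2)/(\gamma-1)},
\]
and the exponent is larger than $2$ unless $\gamma=N/2$, when it equals $2$. Apply Lemma \ref{wait} at $x_j$, with $Q=0$ if $\gamma<N/2$ and $Q=C_j|x|^2$ if $\gamma=N/2$. In both cases $T(Q)=\infty$, so $u(x_j,t)=0$ for all $t$.

If $\gamma<1$, then $u_0=0$ in a ball $B$ centred at $x_j$, of radius less than $|x_j|$. For $0\le\zeta\in C_c^\infty(B)$, $\zeta\not\equiv0$, equation \eqref{div} gives
\[
\int\psi(u_\eps(x,t))\zeta\dd x=\psi(\eps)\int\zeta\dd x+\int_0^t\!\!\int\phi(u_\eps)\Delta\zeta\dd x\dd t' .
\]
The last term is bounded and $\psi(\eps)\to-\infty$, so $\inf_Bu(\cdot,t)=0$. In all cases,
\begin{equation}\label{liminf}
\liminf_{x\to0}u(x,t)=0\qquad\text{for every }t>0 .
\end{equation}

\step{3}{The zero at the origin disappears.} The function
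\[
w(x)=\int_0^1\big(\phi(h(x))-\phi(u_\eps(x,t))\big)_+\dd t
\]
is bounded and continuous in $\overline B_1\setminus\{0\}$, and vanishes on $\partial B_1$. The integrand vanishes where $h<\eps$, and $\phi(h)$ is harmonic where $h>0$. Kato's inequality therefore gives, in $B_1\setminus\{0\}$,
\[
\Delta\big(\phi(h)-\phi(u_\eps)\big)_+\ge-\mathbf 1_{\{h>u_\eps\}}\partial_t\psi(u_\eps)=\partial_t\big(\psi(h)-\psi(u_\eps)\big)_+ .
\]
Where $h>u_0+\eps$ we have $u_0\ge g$ and $\psi(h)\le0$. Integrating in time,
\[
-\Delta w\le\big(\psi(h)-\psi(u_0+\eps)\big)_+\le|\psi(g)| .
\]
A point is polar when $N\ge2$, so the maximum principle yields $w\le\eta$. Letting $x\to0$ along $\Sigma$, we obtain
\[
\int_{1/2}^1\big(\phi(c_0/2)-\phi(u_\eps(0,t))\big)\dd t\le\eta .
\]
Hence $u_\eps(0,t)\ge c_0/4$ for some $t\in[1/2,1]$. By \eqref{mono}, $u(0,t)\ge c_0/(8t)$ for all $t\ge1$. In view of \eqref{liminf}, $u(\cdot,t)$ is discontinuous at the origin for these times.

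\subsection{Continuity for $N=2$, $\gamma=1$}

By scaling we may assume that $u_\eps\le1$ for small $\eps$. Then $v=1/u_\eps\ge1$ solves $\partial_tv=\Delta\log v$, and $v/t$ is nonincreasing in $t$. The next lemma applies to any solution of this kind. It combines the mass estimate of Herrero and Pierre \cite{HP} with an argument of Brezis and Merle \cite{BM}; for sharp smoothing estimates of this type see \cite{TY}.

\begin{lemma}\label{plane}
{\rm(i)} For all $t,t'\ge0$,
\[
\Big(\int_{B_{R/2}}v(x,t)\dd x\Big)^{1/2}\le\Big(\int_{B_R}v(x,t')\dd x\Big)^{1/2}+C(R)|t-t'| .
\]
{\rm(ii)} If $\int_{B_R}v(x,0)\dd x\le\pi T$, then $v(\cdot,2T)\le C(R,T)$ in $B_{R/16}$.
\end{lemma}

\begin{proof}
Take a cutoff $0\le\zeta\le1$, supported in $B_R$ and equal to $1$ on $B_{R/2}$, with $|\Delta\zeta|\le C\zeta^{1/2}$. Since $0\le\log v\le2v^{1/2}$, we have $|\frac{\rm d}{{\rm d}t}\int v\zeta|\le C(\int v\zeta)^{1/2}$. This proves (i).

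The function $w=\int_0^T\log v\dd t\ge0$ satisfies $-\Delta w\le v(\cdot,0)$. Time monotonicity gives $w\ge T\log v(\cdot,T)-T$. Subtract from $w$ the Green potential of $v(\cdot,0)$ in $B_{R/2}$. The difference is subharmonic and at most $w$, whose integral over $B_{R/2}$ is controlled by (i). The mean value inequality then gives, for $x\in B_{R/4}$,
\begin{equation}\label{BMe}
\log v(x,T)\le C+\frac1{2\pi T}\int_{B_{R/2}}\log\frac R{|x-y|}\,v(y,0)\dd y .
\end{equation}
Here $C$ depends only on $R$, $T$ and a bound for $\int_{B_R}v(\cdot,0)$.

Let $\nu$ be the probability measure on $B_{R/2}$ proportional to $v(y,0)\dd y$. The mass assumption and Jensen's inequality give $v(x,T)^2\le C\int|x-y|^{-1}\dd\nu(y)$. Hence $v(\cdot,T)$ is bounded in $L^2(B_{R/4})$. Now apply \eqref{BMe} again, starting at time $T$ and with $R/4$ in place of $R$. The Cauchy--Schwarz inequality gives (ii).
\end{proof}

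Suppose that $u(x_0,t_0)>0$ with $t_0>0$, and take $x_0=0$. We must bound $u$ from below near this point.

We claim that $1/u(\cdot,t_0)$ is integrable near $0$. Suppose not, and let $\rho<1/16$. By monotone convergence there are $\eps$ and a continuous $f$, supported in $B_\rho$, with
\[
0\le f\le1/u_\eps(\cdot,t_0)-1,\qquad\int f=\pi .
\]
Let $v$ be the solution with datum $1+f$. Lemma \ref{plane}(ii) with $R=1$, $T=2$ gives $v(\cdot,4)\le C$ in $B_{1/16}$, with $C$ independent of $\rho$. Thus $w=\int_0^4\log v\dd t\ge0$ satisfies $-\Delta w\ge f-C$ in that disc, and
\[
w(0)\ge\tfrac12\log\frac1{16\rho}-C .
\]
On the other hand, comparison and \eqref{mono} give
\[
v(0,t)\le\frac1{u(0,t_0+t)}\le\frac{t_0+4}{t_0\,u(0,t_0)}\qquad\text{for }0\le t\le4 .
\]
These two bounds are incompatible for small $\rho$, and the claim follows.

By Lemma \ref{plane}(i), $1/u_0$ is also integrable near $0$. Choose $R$ with $\int_{B_R}1/u_0\le\pi t_0/4$. Part (ii) gives $u(\cdot,t_0/2)\ge c>0$ in $B_{R/16}$. By \eqref{mono}, $u$ is bounded below near $(0,t_0)$, so it is continuous there.

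\subsection{The known cases}

Let $\gamma>N/2$. We follow Aronson and B\'enilan \cite{AB}. The function $P=\Delta u_\eps$ satisfies
\[
\partial_tP\le u_\eps\Delta P+2(1-\gamma)\nabla u_\eps\cdot\nabla P-(2\gamma/N-1)P^2 ,
\]
so $P\le C/t$. With \eqref{mono} and the equation, this gives $|\partial_tu_\eps|+|\nabla u_\eps|^2\le CM/t$. Hence $u$ is continuous.

Let $N=1$. Then \eqref{mono} gives $\partial_x^2u_\eps\ge-1/t$. Since $u_\eps$ is bounded, $u(\cdot,t)$ has a Lipschitz constant $L$ that is uniform for $t\ge t_0>0$. For $t_1\ge t_0$, compare $u$ on a large interval with the supersolution
\[
u(x_0,t_1)+\delta+L^2\delta^{-1}\big(|x-x_0|^2+2M(t-t_1)\big).
\]
Optimizing in $\delta$ gives $u(x_0,t)\le u(x_0,t_1)+C\sqrt{t-t_1}$ for $t\ge t_1$. A lower bound follows from \eqref{mono}, so $u$ is continuous. This completes the proof of Theorem \ref{thA}.\qed

\section{Jumps produced by smooth data}\label{sec.jump}

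From now on $N\ge3$ and $\gamma\ge1$. We look for a subsolution whose zero is surrounded by a well of width $(T-t)^\beta$ with $\beta>1/2$. We will show that such a narrow well does not drag down the solution around it.

We call $F\in C^2(\RN\setminus\{0\})$ an \textsl{admissible profile} if, for some $\beta>1/2$ and all $\xi\ne0$,
\begin{equation}\label{profile}
0<F\le C|\xi|^2,\qquad(1-2\beta)F+\beta\,\xi\cdot\nabla F\le\cN(F),
\end{equation}
and there is a positive definite quadratic form $Q$ such that
\begin{equation}\label{superQ}
Q<F\quad\text{and}\quad Q<\cN(Q)\qquad\text{on }\{|\xi|=1\}.
\end{equation}

\subsection{A bounded subsolution}

\begin{prop}\label{cap}
Given an admissible profile $F$, there are $\rho>0$ and a subsolution $Z$ in $\RN\times[0,1)$ such that $0\le Z\le1$,
\[
Z(x,0)=\rho^2F(x/\rho)\ \text{ for }0<|x|\le\rho,\qquad\lim_{t\nearrow1}Z(x,t)\ge e^{-1}\ \text{ for }x\ne0 .
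\]
\end{prop}

\begin{proof}
Put $\tau=1-t$ and $R=\rho\tau^\beta$. The number $\rho$ will be chosen last. By \eqref{profile},
\[
W=\frac{R^2}{\tau}F(x/R),\qquad W(0,t)=0,
\]
is a subsolution. We will glue it to a bounded one.

\step{1}{The outer function.} For small $p,\nu>0$ and a nondecreasing function $\chi(t)\in[0,1]$, define
\[
V=\frac{Q(x)}\tau\Big(\frac{|x|}R\Big)^p,\qquad Y=\big(V^{-\nu}+e^{\nu\chi}\big)^{-1/\nu},\qquad\sigma=\Big(\frac YV\Big)^\nu=\frac1{1+(e^\chi V)^\nu}.
\]
Direct differentiation gives
\begin{gather*}
\nabla\log Y=\sigma\nabla\log V,\qquad\nabla\sigma=-\nu\sigma(1-\sigma)\nabla\log V,\\
\partial_t\log Y=\sigma\,\frac{1+\beta p}\tau-(1-\sigma)\chi' .
\end{gather*}
By \eqref{superQ} and homogeneity, $\cN(Q)\ge(1+3\delta)Q$ for some $\delta>0$. Using \eqref{log} and $\gamma\ge1$,
\[
\frac{\cN(Y)}{Y^2}\ge\sigma\Big(\Delta\log V-(\gamma-1+\nu)|\nabla\log V|^2\Big)\ge\sigma\Big(\frac{\cN(Q)}{Q^2}-\frac{C(p+\nu)}{|x|^2}\Big).
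\]
Fix $p$ and $\nu$ so small that the right-hand side is at least $\sigma(1+2\delta)/Q$ and $\beta p\le\delta$. Then $\partial_tY\le\cN(Y)$ wherever
\begin{equation}\label{need}
\frac{1+\delta}\tau\le(1+2\delta)\frac YQ+\frac{1-\sigma}\sigma\,\chi' .
\end{equation}

\step{2}{Proof of \eqref{need} for $|x|\ge R$.} If $R\le|x|\le c_1\sqrt\tau$, then
\[
\Big(\frac Q{\tau Y}\Big)^\nu=\Big(\frac R{|x|}\Big)^{p\nu}+\Big(\frac{e^\chi Q}\tau\Big)^\nu\le1+(Cc_1^2)^\nu .
\]
For a small $c_1$, independent of $\rho$, this is at most $\big(\frac{1+2\delta}{1+\delta}\big)^\nu$. The first term on the right of \eqref{need} then suffices.

If $|x|\ge c_1\sqrt\tau$, then $V\ge c(\sqrt\tau/R)^p$. Therefore
\[
\frac\sigma{1-\sigma}\le V^{-\nu}\le C_2\rho^{p\nu}\tau^{\vartheta},\qquad\vartheta=(\beta-\tfrac12)p\nu>0 ,
\]
with $C_2$ independent of $\rho$. The second term in \eqref{need} suffices if we set
\[
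\chi(t)=(1+\delta)C_2\,\rho^{p\nu}\,(1-\tau^\vartheta)/\vartheta .
\]
This function takes values in $[0,1]$ when $\rho$ is small.

\step{3}{Gluing.} On $|x|=R$ we have $Y<V<W$ by \eqref{superQ}. Since $F\le CQ$, there is $L>1$, independent of $\rho$, such that $V\ge2W$ on $|x|=LR$. In $\{|x|\le LR\}$ both $V$ and $W$ are at most $C\rho^2\tau^{2\beta-1}\le C\rho^2$. So for small $\rho$ we have $W\le1$ in this region, and $Y>V/2\ge W$ on $|x|=LR$. Define
\[
Z=\begin{cases}W&\text{if }|x|\le R,\\ \max\{W,Y\}&\text{if }R\le|x|\le LR,\\ Y&\text{if }|x|\ge LR.\end{cases}
\]
This is a subsolution, and $Z\le1$ because $Y\le e^{-\chi}$. For fixed $x\ne0$ we have $V\to\infty$ as $t\to1$, so $Z\to e^{-\chi(1)}\ge e^{-1}$.
\end{proof}

The rescaled functions $Z_{\mu,T}(x,t)=\mu^2T^{-1}Z(x/\mu,t/T)$ are subsolutions as well.

\begin{cor}\label{lift}
Suppose that $u(\cdot,t_1)\ge Z_{\mu,T}(\cdot,0)$ in $B_r$ and $u\ge\mu^2/T$ on $\partial B_r\times[t_1,t_1+T]$. Then $u(\cdot,t_1+T)\ge\mu^2/(eT)$ in $B_r$.
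\end{cor}

\begin{proof}
By Lemma \ref{comp}, $u_\eps(x,t_1+t)\ge Z_{\mu,T}(x,t)$ in $B_r$ for $t<T$. Let $t\to T$. Since $u_\eps$ is continuous, the bound holds at $x=0$ too. Then let $\eps\to0$.
\end{proof}

\subsection{Construction of the profiles}

\begin{lemma}\label{radial}
Let $s>2$, and suppose that the polynomial \eqref{q} is positive on $[2,s]$. Then there is an admissible profile with $F\le|\xi|^2/\lambda_N+C|\xi|^s$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_N=q(2)>0$ and $F=|\xi|^2P(y)/\lambda$, with $y=\log|\xi|$. The differential inequality in \eqref{profile} becomes
\[
PP''+(N+2-4\gamma)PP'-\gamma(P')^2+\lambda P(P-1)-\lambda\beta P'\ge0 .
\]
Let $\omega:\R\to[0,s-2]$ be smooth, equal to $s-2$ near $-\infty$ and to $0$ for $y\ge0$. Put
\[
f(y)=\exp\Big(-\int_y^0\omega\Big)\in(0,1],\qquad P=1+\alpha f .
\]
Since $f'=\omega f$, the left-hand side equals
\[
\alpha f\Big[q(2+\omega)+\omega'-\lambda(\beta-\tfrac12)\omega\Big]+O(\alpha^2f^2).
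\]
Choose $\omega$ with $|\omega'|$ uniformly small, and $\beta>1/2$ close to $1/2$. The bracket is then bounded below by a positive constant, and the inequality holds for small $\alpha>0$.

The form $Q=(1+\alpha/2)|\xi|^2/\lambda$ satisfies \eqref{superQ}, since $f(0)=1$ and $\cN(Q)=(1+\alpha/2)Q$. The upper bound on $F$ follows from $f\le Ce^{(s-2)y}$.
\end{proof}

\begin{lemma}\label{degen}
Let $k<N$ be an integer with $2\gamma<k<4\gamma$. Then there is an admissible profile with $F\le|\xi'|^2/\lambda_k+C|\xi|^4$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_k\in(0,k)$ and take
\[
F=\frac{|\xi'|^2+\alpha h(|\xi''|)}\lambda,\qquad h(r)=\frac{r^4}{1+r^2}.
\]
The function $h$ is increasing and convex, since $h''=2+(6r^2-2)/(1+r^2)^3\ge0$. Also $rh'\le4h$, and hence $(h')^2\le16h$. Therefore
\begin{gather*}
\lambda\big[(1-2\beta)F+\beta\xi\cdot\nabla F\big]\le|\xi'|^2+\alpha(1+2\beta)h,\\
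\lambda^2\cN(F)\ge\lambda|\xi'|^2+\alpha(2k-16\gamma\alpha)h .
\end{gather*}
So \eqref{profile} holds if $(1+2\beta)\lambda\le2k-16\gamma\alpha$. Since $\lambda<k$, this is true for some $\beta>1/2$ and $\alpha>0$.

For small $\delta>0$ put $\delta'=\delta/\lambda$ and
\[
Q=\frac{(1-\delta')|\xi'|^2+\delta|\xi''|^2}\lambda=\sum a_i\xi_i^2 .
\]
Then $2\sum a_j-4\gamma\max a_i=1+(2(N-k)-1)\delta'>1$, which gives $\cN(Q)>Q$. On the unit sphere, with $z=|\xi''|^2$,
\[
\lambda(F-Q)\ge\delta'-(\delta+\delta')z+\frac\alpha2z^2\ge\delta'-\frac{(\delta+\delta')^2}{2\alpha}.
\]
This is positive for small $\delta$, which proves \eqref{superQ}.
\end{proof}

\subsection{Proof of Theorems \ref{thB} and \ref{thC}(b)}

If $\gamma<\sqrt{2N}-1$, then $q$ has no real roots and Lemma \ref{radial} applies with $s=4$. If $\sqrt{2N}-1\le\gamma<(N-1)/2$, then $k=\lfloor2\gamma\rfloor+1$ satisfies the hypotheses of Lemma \ref{degen}. In the setting of Theorem \ref{thC}(b) we have $q(2)>0$ and $\gamma+1>2$. Hence $\kappa>2$, and Lemma \ref{radial} applies for every $s\in(2,\kappa)$.

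In each case we have an admissible profile with $F\le|\xi'|^2/\lambda_k+C|\xi|^s$. Let $Z$ be given by Proposition \ref{cap}, let $T=1/\lambda_k$, and let $u_0$ be the datum \eqref{datum}. Since $u_0=|x'|^2+o(|x|^2)$, Lemma \ref{wait} gives $u(0,t)=0$ for $t<T$.

By \eqref{pos}, $u\ge c_0>0$ on $\partial B_1\times[0,T]$, with $c_0$ independent of $K\ge1$. Fix $\mu$ with $\mu^2/T\le c_0$. In $B_1$ we have
\[
Z_{\mu,T}(x,0)\le|x'|^2+C|x|^s,\qquad u_0(x)\ge|x'|^2+\tfrac12(K-1)|x|^s .
\]
For large $K$, Corollary \ref{lift} gives $u(\cdot,T)\ge\mu^2/(eT)$ in $B_1$.\qed

\section{Continuity for smooth data}\label{sec.smooth}

We first show that a nondegenerate zero disappears right after the time \eqref{T}.

\begin{prop}\label{after}
Let $1\le\gamma<N/2$, and let $u_0=Q+o(|x|^2)$ as $x\to0$, with $Q$ positive definite. Then $u$ is bounded below by a positive constant near $(0,t)$ for every $t>T(Q)$.
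\end{prop}

\begin{proof}
Fix $0<t_1<T(Q)$ and put $g=1-e^{\Lambda t}(\eta+b|x|^2)$, with $\eta,b>0$. Abbreviating $Q^t$ to $Q$, we have
\begin{align*}
\cN(gQ)-\partial_t(gQ)={}&\Lambda(1-g)Q-g(1-g)\cN(Q)\\
&+gQ^2\Delta g+2(1-\gamma)gQ\,\nabla g\cdot\nabla Q-\gamma Q^2|\nabla g|^2 .
\end{align*}
Where $g>0$ we have $be^{\Lambda t}|x|^2\le1-g\le1$. So for $t\le t_1$ every term after the first is bounded in absolute value by $C(1-g)Q$, with $C$ independent of $\Lambda,\eta,b$. Hence $g_+Q^t$ is a subsolution for large $\Lambda$.

Take $\eta=e^{-\Lambda t_1}/4$. Then take $b\ge1$ so large that $u_0\ge(1-\eta)Q^0$ for $b|x|^2\le1$. Lemma \ref{comp} in $B_1$ gives $r>0$ such that
\[
u(x,t_1)\ge A|x|^2\quad\text{for }|x|\le r,\qquad A=\tfrac12\min_ia_i(t_1).
\]

Since $q(2)>0$, Lemma \ref{radial} applies for some $s>2$. The corresponding $Z$ satisfies $Z(x,0)\le A_0|x|^2$ in $\RN$, with $A_0=A_0(N,\gamma)$. With $T'=A_0/A$ we get $Z_{\mu,T'}(x,0)\le A|x|^2$ for every $\mu$. By \eqref{mono}, the lateral condition of Corollary \ref{lift} holds for small $\mu$. So $u(\cdot,t_1+T')\ge c>0$ in $B_r$, and \eqref{mono} gives a positive lower bound at later times. Finally, \eqref{asym} shows that $t_1+T'\to T(Q)$ as $t_1\to T(Q)$.
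\end{proof}

\subsection{Proof of Theorem \ref{thC}(a)}

By Section \ref{sec.approx}, it is enough to prove continuity at the points $(x_0,t)$ with $u_0(x_0)=0$ and $t>0$. Take $x_0=0$.

\step{1}{Reduction to one instant.} If $\gamma=N/2$, then $\kappa=2$ and $u_0\le A|x|^2$ near $0$. Since $T(A|x|^2)=\infty$, Lemma \ref{wait} gives $u(0,t)=0$ for all $t$, and we are done.

Let $\gamma<N/2$. Then $\kappa>2$ and $u_0=Q+o(|x|^2)$ for a nonnegative form $Q$. If $Q$ is degenerate, its rank is at most $N-1\le2\gamma$. Thus $T(Q)=\infty$, and we conclude in the same way.

If $Q$ is positive definite, put $T=T(Q)$. Lemma \ref{wait} and Proposition \ref{after} give continuity at $(0,t)$ for $t\ne T$. It remains to prove that $u(0,T)=0$. Write $\tau=T-t$.

\step{2}{The cubic term.} If $\kappa\le3$, set $P^t=0$. Suppose that $\kappa>3$. Since $\kappa\le\sqrt{2N}$, we have $N\ge5$. For $N\ge6$ we would have $q(3)=2N+3-6\gamma\le6-N\le0$, which forces $\kappa\le3$. Hence $N=5$, $\kappa<4$ and $\gamma\ge\sqrt{10}-1>2$.

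In this case let $P^0$ be the cubic Taylor term of $u_0$ at $0$. Let $P^t$ solve the linear equation $\partial_tP^t=\cB(Q^t,P^t)$ in the space of cubic forms. On this space,
\[
\cB(|x|^2,P)=|x|^2\Delta P+(2N-12\gamma)P .
\]
This operator has the eigenvalue $2N-12\gamma$ on harmonic forms and $4N+4-12\gamma$ on the forms $|x|^2x_i$. The two eigenspaces are orthogonal in $L^2(\partial B_1)$, and both eigenvalues are negative. By \eqref{asym}, the norm in $L^2(\partial B_1)$ satisfies $\frac{\rm d}{{\rm d}t}\|P^t\|^2\le C\tau^{\theta-1}\|P^t\|^2$. So $P^t$ is bounded on $[0,T)$.

In both cases, Taylor's formula gives $u_0\le Q+P^0+C|x|^\kappa$ in $\overline B_1$.

\step{3}{A bound at the parabolic scale.} Since $q(\kappa)=0$,
\begin{align*}
\cB(|x|^2,|x|^\kappa)&=\big[\kappa(\kappa+N-2)+2N-4\gamma\kappa\big]|x|^\kappa=\tfrac12\kappa\lambda_N|x|^\kappa,\\
\cN(|x|^\kappa)&=\kappa(\kappa+N-2-\gamma\kappa)|x|^{2\kappa-2}=-\tfrac12\kappa(\kappa-2)^2|x|^{2\kappa-2}\le0 .
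\end{align*}
Let $w=b(t)|x|^\kappa$ with $b\ge1$, and $\overline u=Q^t+P^t+w$. In $\overline B_1$ we have $\cN(P^t)+\cB(P^t,w)\le Cw$, because $P^t$ is bounded and $\kappa<4$. Thus \eqref{sum} and \eqref{asym} give
\[
\cN(\overline u)-\partial_tQ^t-\partial_tP^t\le\Big(\frac\kappa{2\tau}+C\tau^{\theta-1}\Big)w ,
\]
with $C$ independent of $b$. Let $b$ solve $b'=(\frac\kappa{2\tau}+C\tau^{\theta-1})b$. Then $\overline u$ is a supersolution, and $b(0)\le b(t)\le C'\tau^{-\kappa/2}$.

For large $b(0)$ we have $\overline u(\cdot,0)\ge u_0$ in $\overline B_1$ and $\overline u\ge M$ on $\partial B_1\times[0,T)$. Lemma \ref{comp} yields
\begin{equation}\label{parab}
u(x,T-\tau)\le C\Big[\Big(\frac{|x|}{\sqrt\tau}\Big)^2+\Big(\frac{|x|}{\sqrt\tau}\Big)^\kappa\Big]\qquad\text{for }|x|\le1,\ 0<\tau\le T .
\end{equation}

\step{4}{Conclusion.} Suppose that $L=u(0,T)>0$. By \eqref{parab} there is $\rho_0>0$ such that, for all small $\tau$,
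\[
u(\cdot,T-\tau)\le L/2\quad\text{in }\overline B_\rho,\qquad\rho=\rho_0\sqrt\tau .
\]
Let $0<\delta<L$. By upper semicontinuity we can fix $\tau$ so small that $u\le L+\delta$ in $\overline B_\rho\times[T-\tau,T]$.

The function $\zeta=(1-|x|^2/\rho^2)^2$ satisfies $\Delta\zeta\ge-C_N\rho^{-2}\zeta$ with $C_N=(N+2)^2/2$. Hence
\[
\overline u=L+\delta-\frac L2\,e^{-2LC_N(t-T+\tau)/\rho^2}\,\zeta
\]
is a supersolution in this cylinder: it takes values in $[L/2,2L]$, and $\cN(\overline u)\le\overline u\Delta\overline u\le\partial_t\overline u$. It lies above $u$ on the parabolic boundary. Lemma \ref{comp} at $(0,T)$ gives
\[
L\le L+\delta-\frac L2\,e^{-2LC_N/\rho_0^2}.
\]
Since $\rho_0$ does not depend on $\delta$, this fails for small $\delta$. Therefore $u(0,T)=0$, and $u$ is continuous at $(0,T)$.\qed

\section{Comments and open questions}

$\bullet$ Lemma \ref{wait} and Proposition \ref{after} show that, for $N\ge3$ and $1\le\gamma<N/2$, the waiting time of a nondegenerate zero is exactly \eqref{T}. It depends only on the Hessian of the datum. Whether the solution jumps at that time depends on finer information.

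\medskip\noindent$\bullet$ At the Yamabe exponent $\gamma=(N+2)/4$, the Kelvin transform turns a zero of the form $|x|^2$ into a cylindrical tail at infinity. Daskalopoulos and Sesum \cite{DS} showed that such a tail can disappear while the solution survives. Since $(N+2)/4<\gamma_*$, Theorem \ref{thB} applies to this flow.

\medskip\noindent$\bullet$ We have not classified smooth data for $\gamma<1$. There the waiting time is not determined by the Hessian. Indeed, Step 3 of Subsection \ref{sub.disc}, with $h\equiv c_0$ and $g=\min\{1,(|x|/r)^p\}$, shows that a zero of order $p>2$ can disappear if $p\gamma<2$. We also leave open whether the class $C^{1,1}$ in Theorem \ref{thC}(a) is optimal when $\gamma=N/2$.

\end{document}
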